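\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf An exact relation for the gluonic contribution\\ to $K\rightarrow\pi\pi$ decay}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace{1cm}
{\large\bf Abstract}
\end{center}

\noindent
We consider the part $A_G$ of the $K\to\pi\pi$ amplitude in which only gluons join the pion pair to the kaon and the weak vertex. We show that rescattering fixes one of its two real components to all orders of partially quenched chiral perturbation theory. The relation contains the physical amplitudes, $\pi\pi$ scattering parameters and one emission amplitude, and it bounds $|A_G|$ from below. For the $CP$ violating QCD penguin amplitude no weak matrix element is needed, and one-loop $\pi\pi$ input gives $|A_G/A_0|\ge0.46\pm0.08$. For the $CP$ conserving amplitude the bound is $0.30\pm0.12$ if the emission amplitude is taken from existing rough estimates. This is about twice the QCD sum rule value. For the other component of $A_G$ we find the leading chiral logarithm.

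\vspace{0.5cm}
\noindent
PACS number(s): 13.25.Es, 12.39.Fe, 11.30.Rd, 12.38.Gc.

\newpage

The size of the $\Delta I=1/2$ amplitude in $K\to\pi\pi$ decay is now reproduced by lattice QCD [1], and much of it is accounted for in the $1/N_c$ expansion [2]. It is less clear which quark diagrams build it up. Lattice studies point to emission diagrams, which have no quark loop at the weak vertex [3,4], while radiative kaon decays suggest a large penguin share [5]. The least known diagrams are those in which the quarks of the kaon annihilate and the pions are made from glue.

The $\Delta S=1$ interaction can be written as
\[
H={G_F\over\sqrt2}V_{ud}V_{us}^*\left[(Q^u-Q^c)+\tau(Q^c-Q^t)\right],
\qquad \tau=-{V_{td}V_{ts}^*\over V_{ud}V_{us}^*},
\tag{1}
\]
where $Q^q$ denotes $W$ exchange with the flavor structure $(\bar sq)(\bar qd)$. At a low scale the two brackets become the usual sums $\sum z_iQ_i$ and $\sum y_iQ_i$, $i\le6$. The second is responsible for direct $CP$ violation. We treat the brackets separately and remove their mixing factors, so that each is invariant under time reversal. Isospin breaking and electroweak penguins are omitted. The real isospin amplitudes are defined by
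\[
A_{+-}=A_0e^{i\delta_0}+{A_2e^{i\delta_2}\over\sqrt2},\qquad
A_{00}=A_0e^{i\delta_0}-\sqrt2A_2e^{i\delta_2}.
\tag{2}
\]

The gluonic channel vanishes when the current-current operators are factorized. Penin and Pivovarov [6] represented it by the $O(p^4)$ vertex
\[
(U^\dagger\chi)_{23}\,{\rm tr}(\partial_\mu U^\dagger\partial^\mu U)
\tag{3}
\]
and estimated the coupling from a finite energy sum rule. In units in which the observed $A_0$ is $g_{1/2}=3.9$ they found
\[
\Delta g_{1/2}=0.56\pm0.22 .
\tag{4}
\]
This value varies as the inverse square of the chosen duality interval, and meson loops are not included. G\'erard and Weyers [7] proposed that the same vertex may dominate $A_0$ and fitted its coupling to the data. The lattice calculation [1] includes the gluonic diagrams in the total amplitude. We know of no model independent determination of these diagrams alone, and of no bound on them.

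Here we derive an identity for the gluonic amplitude, eq.~(17) below, which needs no duality assumption and holds at every order of the chiral expansion. It gives a lower bound on the modulus of the amplitude. We then compute the chiral logarithm that accompanies the vertex (3).

The tools are known. Scheme independent quark-line amplitudes were discussed in [8]. Auxiliary quark flavors were used to separate Wick contractions in [9], and for $\pi\pi$ scattering in [10,11]. That rescattering mixes quark-line amplitudes is familiar from $B$ and $D$ decays [12], where elasticity has to be assumed. In kaon decay it follows from kinematics. Two-pion amplitudes in partially quenched QCD were examined at one loop in [13], where it was found that the usual pathologies are absent at low energy if the light valence and sea quarks have equal masses.

Let us first define the channel. We add to QCD two quarks $j,k$ and two ghost quarks, all with the common mass of $u$ and $d$, and none coupled to the $W$ boson. Their loops cancel, so no physical amplitude changes. The light flavors have an exact $SU(4|2)$ symmetry, and we take the low energy theory to be partially quenched chiral perturbation theory [14]. The gluonic amplitude is
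\[
A_G=A\big(K^0\to(j\bar k)(k\bar j)\big).
\tag{5}
\]
In every diagram of (5) both pions lie on one quark loop, which passes through neither the kaon nor the weak vertices. These are exactly the gluonic diagrams of $K^0\to\pi^+\pi^-$, with any number of sea quark loops. Since $A_G$ is an on-shell amplitude, it depends on no scale or scheme. In the low energy Hamiltonian the flavor sums of the penguin operators must accordingly run over all flavors. The vertex (3), with its trace extended in the same way, contributes only to $A_G$.

A light meson is labeled by a matrix $X$ with $\tr X=0$, where $\tr{\dots}$ is the supertrace. For the light flavors $N\equiv\tr1=2$. Let $u$ and $d$ be the projectors on these two flavors, so that $ud=0$ and $\tr u=\tr d=1$. The decay amplitude into mesons $X,Y$ is a symmetric bilinear form. Listing the ways of joining the quark lines gives
\[
W=T\,e_T+C\,e_C+E\,e_u+P\,e_d+A_G\,e_G ,
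\tag{6}
\]
where
\begin{align*}
e_T&=\tr{dXuY}+\tr{dYuX},& e_C&=\tr{dX}\tr{uY}+\tr{dY}\tr{uX},\\
e_q&=\tr{q\{X,Y\}}\quad(q=u,d),& e_G&=\tr{XY}.
\end{align*}
Here $T$ and $C$ are the two emission amplitudes, $E$ is the exchange amplitude and $P$ is the connected penguin. With the extra flavors the five forms are linearly independent. For physical pions
\[
A_{+-}=T+E+P+A_G,\qquad A_{00}=-C+E+P+A_G .
\]
With $T_\pm=(T\pm C)/2$, eq.~(2) therefore gives
\[
A_0e^{i\delta_0}={T_+\over3}+T_-+E+P+A_G,\qquad
A_2e^{i\delta_2}={2\sqrt2\over3}\,T_+ .
\tag{7}
\]

The $S$-wave scattering amplitude of two light mesons is a linear operator on such forms. Its direct, crossed, rectangular and vacuum contractions give
\[
t=t_D+t_C\hat C+t_R\hat R+t_V\hat V .
\tag{8}
\]
Each of $\hat C,\hat R,\hat V$ maps $W$ to $\sum_{ab}K(\lambda_a,\lambda_b)W(\lambda^a,\lambda^b)$, where $\lambda_a$ and $\lambda^a$ are dual bases of the meson multiplet. The kernels $K$ are, respectively,
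\[
\tr{X\lambda_aY\lambda_b},\qquad
\tr{\{X,Y\}\lambda_a\lambda_b},\qquad
\tr{XY}\tr{\lambda_a\lambda_b}.
\]
We normalize $t$ by $S=1+2i\sigma t$, where $\sigma=(1-4m^2/s)^{1/2}$, $m=m_\pi$ and $s=m_K^2$.

The extended theory has no positive norm. We need only the cutting rules [15], which hold diagram by diagram and do not use positivity. All light mesons belong to the same multiplet as the pion. Their propagators thus have a simple pole at $m^2$, and no double poles occur.

At $s=m_K^2$ the only open $J^P=0^+$ cut is through two light mesons. Three pseudoscalars with $J=0$ have negative parity. Four light mesons, a kaon pair and any pair containing the $\eta$ are too heavy. The cutting rules and time reversal then give, at every order,
\[
SS^*=1,\qquad W=SW^* ,
\tag{9}
\]
where the star conjugates the scalar coefficients in (6) and (8).

The sums over intermediate mesons, including those with ghost quarks, are done with the completeness relations
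\begin{align*}
\sum_a\tr{M\lambda_a}\tr{\lambda^aM'}&=\tr{MM'}-{1\over N}\tr M\tr{M'},\\
\sum_a\tr{M\lambda_aM'\lambda^a}&=\tr M\tr{M'}-{1\over N}\tr{MM'},
\end{align*}
in which the grading signs are implicit. Writing $e=e_u+e_d$ and keeping $N$ general, we obtain
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 &\hat C&\hat R&\hat V\\ \hline
e_G&-{1\over N}e_G&2(N-{1\over N})e_G&(N^2-1)e_G\\
e_q&-{2\over N}e_q+{2\over N^2}e_G&(N-{4\over N})e_q+(2+{4\over N^2})e_G&2(N-{1\over N})e_G\\
e_T&e_C&e&2e_G\\
e_C&e_T-{1\over N}e+{2\over N^2}e_G&-{2\over N}e+{4\over N^2}e_G&-{2\over N}e_G
\end{array}
\tag{10}
\]
In $\hat Re_q$, for example, the terms without $1/N$ give $Ne_q+2e_G$. Those with one factor $1/N$ give $-4e_q/N$, and the term with two gives $4e_G/N^2$. From now on $N=2$.

We begin with the heavy quark loops, that is, with the second bracket of (1). It contains no $u$ quark, so $T=C=E=0$. The first two rows of (10) give
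\[
t\,e_G=t_0\,e_G,\qquad t\,(e_q-e_G)=t_\beta\,(e_q-e_G),
\tag{11}
\]
\[
t_0=t_D-\tfrac12t_C+3t_R+3t_V,\qquad t_\beta=t_D-t_C .
\]
Here $t_0$ is the physical $I=0$ wave. The wave $t_\beta$ is the one called $\beta$ in [11]. It contains the same two contractions as the $I=2$ wave $t_2=t_D+t_C$. By (9), $1+2i\sigma t_\beta=e^{2i\delta_\beta}$ with real $\delta_\beta$.

Now write $W=P(e_d-e_G)+(P+A_G)e_G$. The second equation in (9) shows that $Pe^{-i\delta_\beta}$ is real. Since $A_G=A_0e^{i\delta_0}-P$, it follows that
\[
{\rm Im}\big(A_Ge^{-i\delta_\beta}\big)=A_0\sin(\delta_0-\delta_\beta),
\qquad
\left|{A_G\over A_0}\right|\ge|\sin(\delta_0-\delta_\beta)| .
\tag{12}
\]
The gluonic share of the $CP$ violating penguin amplitude is thus bounded by strong phases alone.

We turn to the first bracket of (1), which contains the long-distance $u$-quark loop. All five amplitudes are now present. We use the basis
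\[
f_0=e_G,\qquad f_1=e_u-e_d,\qquad f_\beta=\tfrac12e-e_G,
\]
\[
f_2=e_T+e_C-\tfrac12f_\beta-\tfrac13e_G,\qquad f_-=e_T-e_C-e_G .
\]
By (11), $f_1$ and $f_\beta$ have the eigenvalue $t_\beta$. For the last two forms the table gives
\[
\hat Cf_2=f_2,\quad \hat Rf_2=\hat Vf_2=0,\qquad
\hat Cf_-=-f_-+f_\beta,\quad \hat Rf_-=4f_\beta,\quad \hat Vf_-=0 .
\]
Hence
\[
t\,f_2=t_2f_2,\qquad t\,f_-=t_\beta f_-+(t_C+4t_R)f_\beta .
\tag{13}
\]
The scattering operator has a Jordan block, so Watson's theorem cannot be applied channel by channel. Instead we have
\[
Sf_-=e^{2i\delta_\beta}(f_-+2i\kappa f_\beta),\qquad
\kappa=\sigma(t_C+4t_R)e^{-2i\delta_\beta}.
\tag{14}
\]
Then $SS^*f_-=f_-+2i(\kappa-\kappa^*)f_\beta$, and (9) requires $\kappa$ to be real.

In the new basis, using (7),
\[
W=A_0e^{i\delta_0}f_0+T_+f_2+\tfrac12(E-P)f_1+T_-f_-+Bf_\beta ,
\qquad B=E+P+\tfrac12T_+ .
\]
The $f_-$ and $f_\beta$ components of $W=SW^*$ are
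\[
T_-=e^{2i\delta_\beta}T_-^*,\qquad
B=e^{2i\delta_\beta}(B^*+2i\kappa T_-^*).
\]
Their general solution is
\[
T_-=A_-e^{i\delta_\beta},\qquad
{\rm Im}\big(Be^{-i\delta_\beta}\big)=\kappa A_- ,
\tag{15}
\]
with $A_-$ real. On the other hand, eq.~(7) can be rewritten as
\[
A_G=A_0e^{i\delta_0}+{A_2e^{i\delta_2}\over4\sqrt2}-T_--B .
\tag{16}
\]
Multiplying by $e^{-i\delta_\beta}$ and taking the imaginary part, we arrive at the main result,
\[
\boxed{\;{\rm Im}\big(A_Ge^{-i\delta_\beta}\big)
=A_0\sin(\delta_0-\delta_\beta)
-{A_2\over4\sqrt2}\sin(\delta_\beta-\delta_2)-\kappa A_-\;}
\tag{17}
\]
The modulus of the right-hand side is a lower bound on $|A_G|$. Three remarks are in order.

\noindent
1. The penguin and exchange amplitudes have dropped out. Besides physical quantities, the right-hand side contains only $\delta_\beta$, $\kappa$ and the emission amplitude $A_-$. None of these involves a vacuum contraction or a quark loop at the weak vertex. Eq.~(9) leaves ${\rm Re}(Be^{-i\delta_\beta})$ free, so it implies no stronger bound and no upper bound.

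\noindent
2. The algebra can be tested against the explicit one-loop calculation of [10]. At tree level $t_D=t_V=0$, $t_C=-\epsilon(s-2m^2)$ and $t_R=\epsilon s/2$, where $\epsilon=1/(32\pi F^2)$ and $F=92.2$ MeV. Thus
\[
\delta_0=\sigma\epsilon(2s-m^2),\quad
\delta_\beta=-\delta_2=\sigma\epsilon(s-2m^2),\quad
\kappa=\sigma\epsilon(s+2m^2).
\tag{18}
\]
Eqs.~(9), (11) and (13) then give the imaginary parts of $t_D,t_C,t_R,t_V$ as $\sigma\epsilon^2$ times
\[
(s-2m^2)^2,\qquad 0,\qquad \tfrac12(s^2-4m^4),\qquad \tfrac12(s^2+2m^4).
\]
All four agree with eq.~(27) of [10]. The ghost mesons are essential here. Without them one would have $N=4$, and the second eigenvalue in (11) would be the combination called $\gamma$ in [11].

\noindent
3. At $O(p^2)$ one has $E=A_G=0$. Inserting (7) and (18) into (17) gives the $O(p^4)$ absorptive part
\[
{\rm Im}A_G={\sigma\over32\pi F^2}\left[(m_K^2+m^2)P+m^2C\right]
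\simeq0.26\,P+0.02\,C .
\tag{19}
\]
It is of the same chiral order as the real vertex (3). That vertex is therefore only a part of the gluonic amplitude, even at leading order.

The component left free by (17) also has a calculable part. For $m=0$ the complete $O(p^4)$ amplitude is
\[
A_G=P\,{m_K^2\over32\pi^2F^2}\left[3\ln{\Lambda^2\over m_K^2}+i\pi\right],
\tag{20}
\]
where $P$ is the tree amplitude and the scale $\Lambda$ collects all real constants, including the coupling of (3). The imaginary part follows from (19). Since $m_K$ is the only mass scale in the loops, the logarithm follows from the ultraviolet divergence. We find it by the background field method, used for the three-flavor strong and weak Lagrangians in [16] and [17].

The traces now include the strange quark. The Lagrangian with the penguin vertex is
\[
L={F^2\over4}\tr{\partial U^\dagger\partial U+\chi(U+U^\dagger)}
+{F^2\over2}\tr{h\,\partial U^\dagger\partial U},
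\]
where $h_{ds}=h_{sd}=h_0$ and $\chi_{ss}=2m_K^2$ are the only nonzero entries. The weak mass term can be rotated away. Put $U=we^{i\xi}w$, with $w$ block diagonal. Its $(u,d,s)$ block contains the kaon and its $(j,k)$ block contains the pions. We write $\Delta=whw^\dagger$ and $\chi_+=w^\dagger\chi w^\dagger+w\chi w$, and denote by $v_\mu$ the $(j,k)$ block of $i(w^\dagger\partial_\mu w-w\partial_\mu w^\dagger)$.

For $m=0$ the singlet of the $(j,k)$ block decouples from the pions. The two blocks are then linked only by the off-diagonal part $\Xi$ of $\xi$. The emission vertices are products of two currents, neither of which has a term linear in $\Xi$. Their $\Xi$ loop is therefore proportional to the two-pion matrix element of $\partial_\mu(\bar u\gamma^\mu u)$, which vanishes.

For the penguin vertex the relevant divergence contains two factors $v_\mu$ and a trace of dimension two linear in $\Delta$. The only such trace with a term linear in the $CP$ even kaon is $\tr{\Delta\chi_+}$. To find its coefficient we may take the $(u,d,s)$ block of $w$ constant. The quadratic Lagrangian is then
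\[
{F^2\over2}\Big\langle D\Xi^\dagger D\Xi-\tfrac14\Xi^\dagger\Xi v^2
-\tfrac14\Xi^\dagger\chi_+\Xi+Z^\dagger\Delta Z\Big\rangle ,
\qquad Z_\mu=D_\mu\Xi+\tfrac i2\,\Xi v_\mu ,
\]
with $D_\mu$ the chiral covariant derivative. Rescale $\Xi\to(1-\Delta/2)\Xi$. The terms linear in $v_\mu$ shift the connection, which affects the divergence only at order $\Delta v^3$ or $\Delta^2$. To first order in $\Delta$ the potential becomes
\[
\Sigma=\tfrac14\left[(1-2\Delta)v^2+\chi_+-\tfrac12\{\Delta,\chi_+\}\right],
\]
where $v^2$ acts on the $(j,k)$ index. The loop of a complex field gives ${\rm tr}\,\Sigma^2\,\ln(\Lambda^2/m_K^2)/(32\pi^2)$. This contains
\[
\delta L={1\over256\pi^2}\ln{\Lambda^2\over m_K^2}\;
\tr{(1-3\Delta)\chi_+}\tr{v^2}.
\tag{21}
\]
The term without $\Delta$ reproduces the known running of $L_4$ [16].

It remains to compare (21) with the tree vertex. For $U=e^{i\phi}$ the cubic penguin vertex is $-\tfrac i4F^2\tr{h[\phi,(\partial\phi)^2]}$, while $\tr{\Delta\chi_+}=2im_K^2h_0\phi_{sd}+{\rm h.c.}$ Let $\pi$ be the light block of $\phi$. After an integration by parts the on-shell vertex equals
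\[
-{F^2\over4m_K^2}\tr{\Delta\chi_+}\,(\partial\pi\,\partial\pi)_{dd}.
\]
The flavor structure $(\pi\pi)_{dd}$ produces $e_d$, and $\tr{\pi\pi}$ produces $2e_G$. The coefficient of the logarithm in $A_G/P$ is thus
\[
2\cdot{3\over256\pi^2}\cdot{4m_K^2\over F^2}={3m_K^2\over32\pi^2F^2},
\]
which proves (20).

As $m_s\to0$ this logarithm dominates the local term (3) and enhances the penguin amplitude. It also shows that the coupling of (3) depends on the chiral renormalization scale. At the physical kaon mass a factor of two in that scale shifts the local term by $0.38P$.

We now need numerical values of $\delta_\beta$ and $\kappa$. Unlike the relations above, what follows is an estimate. Eliminating $t_C$ and $t_R$ in favor of $t_0$ and $t_2$, we have up to $O(p^6)$ corrections
\[
\delta_\beta=2\sigma\,{\rm Re}\,t_D-\delta_2,\qquad
\kappa=\tfrac43\delta_0+\tfrac53\delta_2-\sigma\,{\rm Re}\,(3t_D+4t_V).
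\tag{22}
\]
Both $t_D$ and $t_V$ are projections of one function of the Mandelstam variables, known at one loop [10]:
\begin{align*}
F^4{\cal T}(s,t,u)={}&\sum_{z=s,u}(z-2m^2)^2\left[\tfrac14J(z)+c_2\right]
+\tfrac14(t^2+2m^4)J(t)\\
&+c_1(t-2m^2)^2+c_3m^2(t-2m^2)+c_4m^4,\\
16\pi^2J(z)={}&\ln{\mu^2\over m^2}+1-\sigma_z\ln{\sigma_z+1\over\sigma_z-1},
\qquad \sigma_z^2=1-{4m^2\over z}.
\end{align*}
With a bar for the angular average, $t_D=\overline{{\cal T}(s,t,u)}/(16\pi)$ and $t_V=\overline{{\cal T}(t,s,u)}/(32\pi)$. In terms of the low energy constants of [10],
\[
c_1=2l_1-4L_0-4L_3,\quad c_2=l_2-4L_0,\quad
c_3=2l_4-8L_5,\quad c_4=2(l_3+l_4-8L_8).
\]
We take $\mu=1$ GeV, $3L_0+L_3=-0.70(18)\cdot10^{-3}$ from [11], and the $l_i$, $L_5$, $L_8$ from Table~2 of [10]. With $x=10^3L_0$,
\[
10^3(c_1,c_2,c_3,c_4)=(-6.36+8x,\ 0.76-4x,\ 1.8,\ -0.5).
\]
In units $m=1$ one has $s=12.71$, $\overline{(t-2)^2}=46.7$ and $16\pi^2\,{\rm Re}J(s)=2.98$. The three-point Gauss rule gives $106.7$ and $61.6$ for the averages of $16\pi^2(t-2)^2J(t)$ and $16\pi^2(t^2+2)J(t)$. Hence
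\[
\sigma\,{\rm Re}\,t_D=0.054-0.0235x,\qquad
\sigma\,{\rm Re}\,t_V=0.020+0.0235x .
\]
With the Roy equation phases $\delta_0=39.2^\circ$ and $\delta_2=-8.5^\circ$ [18], eq.~(22) becomes
\[
\delta_\beta=0.256-0.047x,\qquad \kappa=0.42-0.024x .
\tag{23}
\]

There are two sources of error, the scattering parameters and the emission amplitude. The published values of $x$ are $1.0\pm1.1$ [19] and $5.7\pm1.9$ [11]. We use the first, which gives the weaker bounds. We add in quadrature the errors of the constants, $1.5^\circ$ for each phase, and $25\%$ for omitted chiral orders, the allowance also made in [6]. Then
\[
\delta_\beta=0.21\pm0.08,\qquad \kappa=0.40\pm0.13 .
\]
The tree values (18) are $0.20$ and $0.28$. For the $CP$ violating amplitude nothing else is needed, and (12) gives
\[
\left|{A_G/A_0}\right|\ge0.46\pm0.08 .
\tag{24}
\]
For the $CP$ conserving amplitude, with $A_0/A_2=22.45$ and $\rho=A_-/A_0$, the central values give
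\[
\left|{A_G/A_0}\right|\ge0.455-0.40\,\rho .
\tag{25}
\]
This exceeds the estimate (4) for all $\rho<0.78$. In particular, a penguin explanation of the $\Delta I=1/2$ rule, which means small $\rho$, requires a large gluonic amplitude.

There is no controlled determination of $\rho$, but two estimates can be read from the literature. At physical kinematics the two emission contractions were found on the lattice in a ratio of about $-0.7$ [3]. With a short-distance factor of about $2$ this means $|T_-/T_+|\approx11$, or $\rho\approx0.5$. The fit [5] to $K_L\to\gamma\gamma$, for a mixing angle of $-20^\circ$, gives tree amplitudes in the ratio $C:T:P=-1.29:1.78:3.56$, or $\rho\approx0.3$. If we adopt $\rho=0.4\pm0.2$, then
\[
\left|{A_G/A_0}\right|\ge0.30\pm0.12,\qquad
|\Delta g_{1/2}|\ge1.15\pm0.47 .
\tag{26}
\]
With $x=5.7$ the ratios in (24) and (26) would rise to about $0.6$ and $0.5$.

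The number (26) is conditional on $\rho$. Simulations with unphysical masses [3,4] allow emission to saturate $A_0$, and for $\rho$ near one the bound (25) becomes uninformative. Also, (26) bounds the modulus of a complex amplitude. The part of $A_G$ in phase with $A_0$ depends on the constant $\Lambda$ in (20), which we have not determined.

In summary, the gluonic channel of $K\to\pi\pi$ decay has a scheme independent definition, and one component of its amplitude is fixed by eq.~(17) to all orders of the chiral expansion. The other component has the leading logarithm (20). In the $CP$ violating penguin amplitude the modulus of the gluonic part is at least $(46\pm8)\%$ of the total, whatever the weak matrix elements are. In the $CP$ conserving amplitude it exceeds the sum rule estimate unless emission supplies most of $A_0$. Lattice values of $\delta_\beta$, $\kappa$ and $A_-$ would remove the remaining estimates from these bounds, and none of them requires a vacuum diagram.

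\begin{thebibliography}{99}
\bibitem{1} R. Abbott et al. (RBC and UKQCD), Phys. Rev. D102 (2020) 054509, arXiv:2004.09440.
\bibitem{2} A.J. Buras, J.-M. G\'erard and W.A. Bardeen, Eur. Phys. J. C74 (2014) 2871.
\bibitem{3} P.A. Boyle et al. (RBC and UKQCD), Phys. Rev. Lett. 110 (2013) 152001, arXiv:1212.1474.
\bibitem{4} A. Donini, P. Hern\'andez, C. Pena and F. Romero-L\'opez, arXiv:2003.10293.
\bibitem{5} J.-M. G\'erard, C. Smith and S. Trine, hep-ph/0508189.
\bibitem{6} A.A. Penin and A.A. Pivovarov, Nuovo Cim. A107 (1994) 1211; hep-ph/9507316; Phys. Rev. D49 (1994) 265.
\bibitem{7} J.-M. G\'erard and J. Weyers, Phys. Lett. B503 (2001) 99, hep-ph/0011391.
\bibitem{8} A.J. Buras and L. Silvestrini, Nucl. Phys. B569 (2000) 3.
\bibitem{9} M. Della Morte and A. J\"uttner, JHEP 11 (2010) 154; A. J\"uttner, JHEP 01 (2012) 007.
\bibitem{10} N.R. Acharya, F.-K. Guo, U.-G. Mei\ss ner and C.-Y. Seng, arXiv:1704.06754.
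\bibitem{11} N.R. Acharya, F.-K. Guo, U.-G. Mei\ss ner and C.-Y. Seng, arXiv:1902.10290.
\bibitem{12} C. Smith, hep-ph/9808376 and hep-ph/0309062; C.-K. Chua, arXiv:1802.00155.
\bibitem{13} C.-J.D. Lin, G. Martinelli, E. Pallante, C.T. Sachrajda and G. Villadoro, hep-lat/0211043 and hep-lat/0308014.
\bibitem{14} C. Bernard and M. Golterman, Phys. Rev. D49 (1994) 486; S.R. Sharpe and N. Shoresh, Phys. Rev. D64 (2001) 114510.
\bibitem{15} R.E. Cutkosky, J. Math. Phys. 1 (1960) 429; M. Veltman, Physica 29 (1963) 186.
\bibitem{16} J. Gasser and H. Leutwyler, Nucl. Phys. B250 (1985) 465.
\bibitem{17} J. Kambor, J. Missimer and D. Wyler, Nucl. Phys. B346 (1990) 17; G. Ecker, J. Kambor and D. Wyler, Nucl. Phys. B394 (1993) 101.
\bibitem{18} G. Colangelo, J. Gasser and H. Leutwyler, Nucl. Phys. B603 (2001) 125, hep-ph/0103088.
\bibitem{19} P.A. Boyle et al. (RBC and UKQCD), Phys. Rev. D93 (2016) 054502.
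\end{thebibliography}

\end{document}
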